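\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\reff}[1]{eq.~(\ref{#1})}
\begin{document}

\centerline{\Large\bf Notes on the energy cost of switching a mirror}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\vskip 3mm
\noindent
A mirror radiates when it appears or disappears in the vacuum of a massless field in two dimensions. Obadia and Parentani computed this flux to second order in the coupling of a self-interacting model and observed that its sudden limit depends on the model. We extend their analysis in two directions. First, we derive a lower bound on weighted averages of the flux. It holds for every mechanism which changes a frequency independent mirror in a finite time, and it is optimal for each weight. For a complex field and a perfect mirror it implies $E\sigma\geq1/8$, where $E$ is the energy of the pulse and $\sigma$ its rms duration, and the constant is the best possible. Secondly, we treat the self-interacting model to all orders and obtain the Bogoliubov coefficients of a hyperbolic tangent switching in closed form. Two applications follow. The least energy radiated when a perfect mirror appears or disappears in a time $\Delta$ is $C/\Delta$, with $0.348<C<0.368$. For a mirror of uniform acceleration $a$ which is perfect during a proper time $2T$, the least energy grows as $ae^{aT}$, however slowly it is switched.

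\section{Introduction}

In the model of Fulling and Davies \cite{FD}, a massless field in two dimensions is reflected by a mirror which exists at all times. If the reflection condition is instead imposed or lifted at a given instant, the emitted energy is infinite \cite{AdW}. This situation arises in the study of topology change, of the end of black hole evaporation, of local quenches and of optical shutters. In each case one would like to know how much radiation remains when the change is spread over a finite time $\Delta$.

The question has so far been treated model by model. Obadia and Parentani \cite{OP} coupled the field to the mirror through an action and computed the transients to second order in the coupling $g$. They found an energy proportional to $g^2/\Delta^3$ for a mirror at rest, and a regular flux for a uniformly accelerated one (see also \cite{OP2}). They also pointed out that the singularity met as $\Delta\to0$ depends on the interaction, and possibly on the order in $g$. Exact fluxes are known when the coupling is constant \cite{Nic}. Brown and Louko \cite{BL} integrated the mode equation for a time dependent delta potential, and found that the energy emitted by the creation of a wall diverges in the infra-red. Rukan, Gulla and Skaar \cite{RGS} bounded from above the number of photons produced by the gradual removal of a thin dielectric. In conformal field theory, the sudden change is usually smoothed by an evolution in imaginary time \cite{CC,Fossati,WLT}. This gives pulses with power law tails, which are not derived from a process of finite duration.

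We know of no earlier positive lower bound on this radiation which applies to all mechanisms. The usual quantum energy inequalities \cite{Fl,FE,FH} do not give one, since the vacuum satisfies them. The nearest analogue is the bound relating the dissipation of an adiabatic electron pump to the pumped charge \cite{AEGS}.

In the first part of this paper we derive such a bound, \reff{main}. Its origin is kinematic. Before and after the switching, the outgoing field is related to the incoming one by two different matrices. When the early and late rays are joined at infinity, the outgoing field therefore obeys a twisted periodicity condition, whatever happened in between. The twist raises the ground state energy, and this excess must show up in the flux. In the Appendix we show that causal processes of finite duration approach the bound arbitrarily closely.

In the second part we return to the model of \cite{OP}. For two of its three couplings, the time dependence can be absorbed in the time coordinate, so that no expansion in $g$ is needed. For the hyperbolic tangent profile we recover the cubic law at weak coupling. In the sudden limit it is replaced by a linear law for switching on, and by a linear law with a logarithm for switching off.

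We then consider the two examples of \cite{OP}. For a mirror at rest, an explicit profile of the coupling comes within $6\%$ of the general lower bound, see \reff{Cbounds}. For a uniformly accelerated mirror with a long lifetime, the least energy is determined up to a factor $\sqrt3$.

Three limitations should be mentioned. The lower bounds concern mirrors which are frequency independent before and after the switching. We bracket the constant $C$ but do not find its exact value. Lastly, trajectories are prescribed, so that recoil is neglected.

\section{The kinematic bounds}

We first define the processes to which the bounds apply. We then bound weighted averages of the flux. In the third part we choose the weights so as to relate the energy to the duration.

\subsection{Switching processes}

As in \cite{OP}, the field $\Phi$ is complex and $U,V=t\mp z$. The mirror is at rest at $z=0$. Each of the currents $j_U=\partial_U\Phi$ and $j_V=\partial_V\Phi$ has an $in$ and an $out$ value, which we label by the time $x$ at which the ray meets the mirror. We call currents {\it canonical} when their two-point functions have the form
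\begin{align}
\ave{j_i(x)j_l^\dagger(x')}&=\delta_{il}\,w(x-x')+K_{il}(x,x')\ ,\nonumber\\
\ave{j_l^\dagger(x')j_i(x)}&=\delta_{il}\,w(x'-x)+K_{il}(x,x')\ ,
\qquad w(x)=-\frac{1}{4\pi(x-i0)^2}\ .
\label{can}
\end{align}
The same distribution $K$ appears in both lines because of the commutator $[j_i(x),j_l^\dagger(x')]=\frac i2\delta_{il}\delta'(x-x')$. In the vacuum $K=0$.

A frequency independent mirror acts on the pair $j=(j_U,j_V)$ by a constant unitary matrix $S$. For a perfect mirror $S_{UV}=S_{VU}=-1$, and in the absence of a mirror $S=1$. A {\it switching process} of duration $\Delta=x_2-x_1$ is any situation in which the $in$ field is in its vacuum, the $out$ currents are canonical, and
\begin{equation}
j^{out}(x)=S_-\,j^{in}(x)\quad(x<x_1)\ ,\qquad
j^{out}(x)=S_+\,j^{in}(x)\quad(x>x_2)\ .
\label{proc}
\end{equation}
Nothing else is assumed. During the window $[x_1,x_2]$ the apparatus may be non-linear, absorb radiation, or become entangled with the field.

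We call the process {\it regular} when $K$ is continuous. The flux summed over both sides is then
\begin{equation}
F(x)=\ave{T_{UU}}+\ave{T_{VV}}=2\,{\rm tr}\,K(x,x)\ ,
\end{equation}
and it vanishes outside the window. For an arbitrary process we define the energy by point splitting,
\begin{equation}
E=\lim_{\epsilon\to0}\,2\iint dx\,dx'\,\delta_\epsilon(x-x')\,{\rm tr}\,K(x,x')\ .
\label{Edef}
\end{equation}
Here $\delta_\epsilon(r)=\delta_1(r/\epsilon)/\epsilon$, and $\delta_1$ is the convolution with itself of an even non-negative test function of unit integral. Its Fourier transform thus obeys $0\leq\hat\delta_\epsilon\leq1$. We shall see that the limit exists in $[0,\infty]$. For a regular process $E=\int F\,dx$.

A constant unitary rotation of $j^{out}$ does not change ${\rm tr}\,K$, and one of $j^{in}$ does not change the vacuum. We may therefore set $S_+=1$ and diagonalize $S_+^{-1}S_-$. Let its eigenvalues be $e^{2\pi i\mu_1}$ and $e^{2\pi i\mu_2}$, with $0\leq\mu_i<1$. The flux is the sum of those of two channels, each of which obeys
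\begin{equation}
j^{out}=e^{2\pi i\mu}j^{in}\quad(x<x_1)\ ,\qquad j^{out}=j^{in}\quad(x>x_2)\ .
\label{chan}
\end{equation}
We define
\begin{equation}
h=h(\mu_1)+h(\mu_2)\ ,\qquad h(\mu)=\tfrac12\,\mu(1-\mu)\ .
\end{equation}
When a perfect mirror appears or disappears, the even channel $(j_U+j_V)/\sqrt2$ has $\mu=1/2$ and the odd one has $\mu=0$. Hence $h=1/8$.

\subsection{The bound on weighted fluxes}

A {\it weight} is a smooth positive function $f(x)$ such that $y^2f(-1/y)$ is also smooth and positive at $y=0$. Following Flanagan \cite{Fl}, we use it to define a new coordinate. For a single channel we set
\begin{equation}
s(x)=\int_{-\infty}^x\frac{dx'}{f(x')}\ ,\qquad L=s(+\infty)\ ,\qquad
\tilde\jmath(s)=f(x)\,j^{out}(x)\ .
\end{equation}
The kernel $f(x)f(x')w(x-x')-w(s-s')$ is smooth. On the diagonal it equals $f^2\{s,x\}/24\pi$, where $\{s,x\}=-2(\sqrt f)''/\sqrt f$ is the Schwarzian derivative. Hence $\tilde\jmath$ is canonical, with a kernel $\tilde K$ and a flux
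\begin{equation}
\tilde F=f^2\Big(F+\frac{\{s,x\}}{12\pi}\Big)\ ,\qquad
\int_0^L\!\tilde F\,ds=\int\! fF\,dx-\frac1{6\pi}\int\!\sqrt f\,(\sqrt f)''\,dx\ .
\label{schw}
\end{equation}

We now join the two ends of the interval $(0,L)$. In the coordinate $y=-1/x$ the vacuum two-point function is again $w$, and $s$ modulo $L$ is a smooth coordinate near $y=0$. The vacuum norms of the smeared current and of its adjoint, as well as their commutator, are continuous in the $H^{1/2}$ norm of the test function. In that norm, a test function $\varphi$ is the limit of functions $\chi_N\varphi$ which vanish near $y=0$. (One takes $\chi_N$ to rise from $0$ to $1$ linearly in $\ln|y|$ between $|y|=N^{-2}$ and $N^{-1}$, with rounded corners.) By \reff{chan}, the $out$ current has the same properties near $y=0$. It thus extends through this point as a canonical current, with $\tilde K$ smooth there, provided we impose
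\begin{equation}
\tilde\jmath(s+L)=e^{-2\pi i\mu}\,\tilde\jmath(s)\ .
\end{equation}

Its Fourier components are
\begin{equation}
J_n=\int_0^L\! ds\,e^{ip_ns}\,\tilde\jmath(s)\ ,\qquad p_n=\frac{2\pi}L(n+\mu)\ ,\qquad
\ave{[J_n,J_m^\dagger]}=\frac L2\,p_n\,\delta_{nm}\ .
\label{modes}
\end{equation}
The ground state of these oscillators has the two-point function
\begin{equation}
w_\mu(r)=\frac1{2L}\sum_{n\geq0}p_n\,e^{-ip_n(r-i0)}
=w(r)+\frac{\pi}{L^2}\Big(h(\mu)-\frac1{12}\Big)+O(r)\ .
\label{ground}
\end{equation}
To get the last form we used
$\sum_{n\geq0}(n+\mu)e^{-(n+\mu)u}=u^{-2}-\frac12(\mu^2-\mu+\frac16)+O(u)$.
One recognizes in $h(\mu)$ the conformal weight of a twist field \cite{DFMS}.

Let $D(s,s')=\ave{\tilde\jmath(s)\tilde\jmath^\dagger(s')}-w_\mu(s-s')$. Its Fourier expansion gives
\begin{equation}
\int_0^L\! ds\int\! dr\,\delta_\epsilon(r)\,D(s,s-r)=\frac1L\sum_n\hat\delta_\epsilon(p_n)\,D_n\ ,
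\quad
D_n=\begin{cases}\ave{J_n^\dagger J_n}&p_n>0\ ,\\ \ave{J_nJ_n^\dagger}&p_n\leq0\ .\end{cases}
\label{Dn}
\end{equation}
Every $D_n$ is non-negative, in any state. Since $0\leq\hat\delta_\epsilon\leq1$ and $\hat\delta_\epsilon\to1$, the sum tends to $\sum D_n$ as $\epsilon\to0$. Combining eqs.~(\ref{schw}), (\ref{ground}) and (\ref{Dn}), we obtain for a regular process
\begin{equation}
\int\! fF\,dx=\frac1{6\pi}\int\!\sqrt f\,(\sqrt f)''\,dx
+\frac{2\pi}L\Big(h(\mu)-\frac1{12}\Big)+\frac2L\sum_nD_n\ .
\label{ident}
\end{equation}
If $f=1$ on a neighborhood of the window, point splitting in $s$ and in $x$ coincide there, and $\tilde K$ is smooth near the rest of the diagonal. For such weights \reff{ident} holds for every process, regular or not, with $E$ on the left hand side. This also proves that the limit in \reff{Edef} exists.

Adding the two channels, we find that every regular switching process obeys
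\begin{equation}
\int\! fF\,dx\ \geq\ \frac1{3\pi}\int\!\sqrt f\,(\sqrt f)''\,dx
+2\pi\Big(h-\frac16\Big)\Big(\int\!\frac{dx}f\Big)^{-1}.
\label{main}
\end{equation}
This is our main inequality. For each weight and each pair $S_\pm$, its right hand side is the infimum of the left hand side over regular processes of finite duration, even if only causal linear devices are allowed. The proof is in Appendix A.

The right hand side is what the method of \cite{Fl,FH} gives in a representation of the Virasoro algebra with $c=4$ and lowest weight $h$. What we add is that every switching is subject to this bound, and that switchings of finite duration come arbitrarily close to it.

\subsection{Energy and duration}

We first take $f=[b^2+(x-x_0)^2]/2b$ with $b>0$. Then $L=2\pi$ and $\int\sqrt f(\sqrt f)''dx=\pi/2$, so that \reff{main} reads
\begin{equation}
\frac b2\,E+\frac1{2b}\int(x-x_0)^2F\,dx\ \geq\ h\ .
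\label{quad}
\end{equation}
Suppose $h>0$. The limits $b\to\infty$ and $b\to0$ show that $E$ and the second moment are positive, although $F$ need not be. We set $x_0=E^{-1}\!\int xF\,dx$ and $\sigma^2=E^{-1}\!\int(x-x_0)^2F\,dx$. The choice $b=\sigma$ gives
\begin{equation}
E\,\sigma\ \geq\ h\ .
\label{Esigma}
\end{equation}
The constant is optimal. Indeed, for fixed $b$ and $x_0$ the left hand side of \reff{quad} is at least $E\sigma$, and by Appendix A it can be brought arbitrarily close to $h$.

The ground state (\ref{ground}) for this weight has the flux $2hb^2/\pi[b^2+(x-x_0)^2]^2$. For $h=1/8$ this is the pulse of the local joining quench, summed over both sides \cite{CC,WLT}. The imaginary time prescription thus describes the best that a real switching can approach. For the frequency independent mirror of \cite{OP}, with reflection amplitude $R$, one has $\pi\mu_1=\arcsin R$ and $\mu_2=0$. Then $h\simeq R/2\pi$ at small $R$, so the bound is of {\it first} order in the coupling.

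We now bound $E$ in terms of $\Delta$, one channel at a time. By a translation and a dilation we take the window to be $[-1,1]$. We choose
\begin{equation}
f=1\quad(|x|\leq1)\ ,\qquad f=1+(x^2-1)\cosh^2(\eta/2)\quad(|x|>1)\ ,
\end{equation}
where $\eta$ is either real, or imaginary with $|\eta|<\pi$. One finds $L=2+2\eta/\sinh\eta$. Outside the window $\sqrt f(\sqrt f)''=-\sinh^2\!\eta/4f$, whose integral is $-\frac12\eta\sinh\eta$. Each of the two corners adds $\cosh^2(\eta/2)$. The corners can be rounded just outside the window, with an arbitrarily small change in these integrals. Equation (\ref{ident}) then gives, for any process,
\begin{equation}
E\,\Delta\ \geq\ \frac1{3\pi}\Big(1+\cosh\eta-\frac\eta2\sinh\eta\Big)
+\frac{2\pi\,(h(\mu)-\frac1{12})}{1+\eta/\sinh\eta}\ .
\label{EDelta}
\end{equation}
For $\eta=i(\pi-\varepsilon)$ the right hand side is $2h(\mu)\varepsilon+O(\varepsilon^2)$. Hence $E\geq0$ in each channel, and $E\Delta$ is bounded below by a positive constant as soon as $S_+\neq S_-$. The singularity of the sudden limit depends on the model, but it is never weaker than $1/\Delta$.

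\section{The self-interacting model to all orders}

In this Section we first solve the equations of motion for an arbitrary time dependence of the coupling. We then compute the spectrum produced by each edge of the switching function of \cite{OP}.

\subsection{The scattering for an arbitrary profile}

We consider two of the interactions of \cite{OP}, both located at $z=0$:
\begin{equation}
L_0=-g_0(t)\,(\Phi^\dagger\Phi+\Phi\Phi^\dagger)\ ,\qquad
L_2=g_2(t)\,(\dot\Phi^\dagger\dot\Phi+\dot\Phi\dot\Phi^\dagger)\ ,
\end{equation}
with $g_0,g_2\geq0$. We write $\Phi=\Phi^{in}+\psi(t-|z|)$, so that both currents are shifted by $\dot\psi$. The odd channel is untouched, and $j$ now denotes the even one. Since $(\partial_t^2-\partial_z^2)\psi(t-|z|)=2\delta(z)\dot\psi$, the field equations are $\dot\psi=-g_0\Phi(t,0)$ and $\psi=-g_2\dot\Phi(t,0)$ respectively.

For $L_0$ we put $\lambda=g_0$ and $q=\Phi(t,0)/\sqrt2$. For $L_2$ we put $\lambda=1/g_2$ and $q=-\psi/\sqrt2$. Both cases become
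\begin{equation}
\dot q+\lambda q=j^{in}\ ,\qquad j^{out}=\pm\,(j^{in}-2\lambda q)\ ,
\label{eom}
\end{equation}
with the upper sign for $L_0$ and the lower sign for $L_2$. In terms of $s(t)=\int^t\!\lambda\,dt'$, the retarded solution is
\begin{equation}
q(t)=\int_{-\infty}^t\!dt'\,e^{s(t')-s(t)}\,j^{in}(t')\ .
\label{ret}
\end{equation}
For $L_0$ this quadrature is that of \cite{BL}. With $\tilde\jmath=j/\lambda$, it can be written as
\begin{equation}
\tilde\jmath^{\,out}=\pm\,\frac{\partial_s-1}{\partial_s+1}\;\tilde\jmath^{\,in}\ .
\label{filter}
\end{equation}
In the time $s$ the coupling is therefore constant. The scattering is a causal filter which multiplies each frequency by a phase, of the type studied in \cite{LW}.

\subsection{The hyperbolic tangent profile}

We use $L_2$, and switch it on according to $g_2=\frac g2[1+\tanh(\kappa t/2)]$. The time scale called $\Delta$ in \cite{OP} is $2/\kappa$. We measure frequencies in units of $\kappa$ and set $\nu=1/(g\kappa)$. Then
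$s(t)-s(t-r)=\nu r+\nu e^{-t}(e^r-1)$.

The mode $\varphi_k=e^{-ikt}/\sqrt{4\pi k}$ is scattered into $\varphi_k-2q$, where $q$ is given by \reff{ret} with $j^{in}=\dot\varphi_k$. Its negative frequency part gives
\begin{equation}
|\beta_{\omega k}|=\frac{\sqrt{\omega k}}{\pi}\,|I|\ ,\qquad
I=\iint_{t>t'}\!dt\,dt'\,e^{-i\omega t-ikt'}\,e^{s(t')-s(t)}\ .
\label{I}
\end{equation}
Let $\Omega=\omega+k$, with the usual small negative imaginary part. At fixed $r=t-t'$, the integral over $t$ is a Gamma function. The remaining integral is a Beta function in the variable $e^{-r}$:
\begin{equation}
I=\nu^{-i\Omega}\,\Gamma(i\Omega)\int_0^\infty\!dr\,\frac{e^{(ik-\nu)r}}{(e^r-1)^{i\Omega}}
=\nu^{-i\Omega}\,\Gamma(i\Omega)\,\Gamma(1-i\Omega)\,\frac{\Gamma(\nu+i\omega)}{\Gamma(\nu+1-ik)}\ .
\end{equation}
Thus, to all orders in $g$,
\begin{equation}
|\beta_{\omega k}|^2=\frac{\omega k}{\sinh^2\pi(\omega+k)}\,
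\left|\frac{\Gamma(\nu+i\omega)}{\Gamma(\nu+1+ik)}\right|^2 .
\label{beta}
\end{equation}
For switching off, $g_2(t)$ is replaced by $g_2(-t)$. The substitution $(t,t')\to(-t',-t)$ in \reff{I} shows that $\omega$ and $k$ are then exchanged. In both cases the energy emitted on the two sides is $E=2\kappa\iint d\omega\,dk\,\omega|\beta_{\omega k}|^2$.

For $g\kappa\ll1$ the last factor in \reff{beta} reduces to $\nu^{-2}$, and $E\simeq g^2\kappa^3/180\pi$. This is the result of \cite{OP}, where the same number is obtained for two switchings and one side.

In the sudden limit $\nu\to0$ the two cases differ. For switching on and $\nu\leq1$, Stirling's formula bounds $\omega|\beta_{\omega k}|^2$ by a multiple of the integrable function $k(1+\omega)^3e^{\pi(k-\omega)}/\sinh^2\!\pi\Omega$. We may thus take the limit under the integral, where $|\beta_{\omega k}|^2\to\sinh\pi k/(\sinh\pi\omega\,\sinh^2\!\pi\Omega)$. Integrating over $k$ we get
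\begin{equation}
\frac{E_{on}}\kappa\ \to\ \frac{2}{\pi^3}\int_0^\infty\!dx\,x\Big[\coth x\,\ln\coth\frac x2-\frac1{\sinh x}\Big]
=\frac{2\ln2-1}{2\pi}\ .
\label{Eon}
\end{equation}
The second term of the integral gives $\pi^2/4$. The first one, expanded in $e^{-x}$, is $2\sum m^{-3}+4\sum_{l>m}l^{-2}m^{-1}$ with $l$ and $m$ odd and positive. This Euler sum equals $\frac12\pi^2\ln2$ \cite{Hof}.

For switching off we write $E_{off}=2\kappa\int_0^\infty dk\,k\,G/(\nu^2+k^2)$, where
\begin{equation}
G=\int_0^\infty\!\frac{\omega^2\,d\omega}{\sinh^2\!\pi\Omega}
\left|\frac{\Gamma(\nu+1+ik)}{\Gamma(\nu+1+i\omega)}\right|^2 .
\end{equation}
This function decays exponentially in $k$, and $G=1/4\pi+O(\nu+k|\ln k|)$ for small $k$ and $\nu$. Hence
\begin{equation}
E_{off}=\frac\kappa{2\pi}\,\big[\ln(g\kappa)+O(1)\big]\ .
\end{equation}
The cubic growth in the switching rate therefore stops at $g\kappa\sim1$. Beyond this point, the leading energy of switching on no longer depends on $g$.

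\section{Applications}

We first use Sections 2 and 3 together to bracket the least energy emitted when a perfect mirror at rest appears or disappears. We then let the mirror move, and treat uniform acceleration.

\subsection{The least energy for a mirror at rest}

By scale invariance, the infimum of $E$ over all processes of duration $\Delta$ has the form $C/\Delta$. The constant is the same for appearance and disappearance, since the two differ by a constant rotation of $j^{out}$. In the even channel we use \reff{EDelta} with $h(\mu)=1/8$ and $\eta=1$. The energy of the odd channel is non-negative. Therefore
\begin{equation}
C\ \geq\ \frac{1+\cosh1-\frac12\sinh1}{3\pi}+\frac{\pi}{12}\,\frac{\sinh1}{1+\sinh1}=0.3489\ldots
\label{Clow}
\end{equation}

To bound $C$ from above we use \reff{eom} with
\begin{equation}
\lambda=\infty\quad(t<0)\ ,\qquad\lambda=\ell/t^2\quad(0<t<\Delta)\ ,\qquad\lambda=0\quad(t>\Delta)\ .
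\label{prof}
\end{equation}
With $L_0$ this describes the disappearance of a perfect mirror, and with $L_2$ its appearance.\footnote{A quadratic $g_2(t)$ was used in \cite{RGS} in the opposite direction, to remove a dielectric of finite strength.} The two differ by an overall sign, and we take the upper one. Then $j^{out}=-j^{in}$ for $t<0$ and $j^{out}=j^{in}$ for $t>\Delta$.

The reason for this choice is that $s=-\ell/t$ is a homographic function of $t$. In the time $s$, the $in$ current thus still has the vacuum two-point function, and the filter (\ref{filter}) preserves it. Hence $K(t,t')=0$ when both points are inside the window. The same holds when both are before it, or both after it.

It remains to compute $K$ for points in different regions. In \reff{ret} we take as integration variable $y=s(t)-s(t'')$, where $t''$ is the argument of $j^{in}$. For $t$ inside the window and $t'$ outside it, this gives
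\begin{equation}
\lambda(t)\,\ave{q(t)\,j^{in\,\dagger}(t')}=-\frac1{4\pi}\int_0^\infty\frac{e^{-y}\,dy}{(t-t'-y\,tt'/\ell)^2}\ ,
\end{equation}
for either ordering of the operators. With $r=|t-t'|$ we obtain
\begin{align}
K&=\frac1{2\pi}\int_0^\infty\! dy\,e^{-y}\Big[\frac1{r^2}-\frac1{(r+y\,t|t'|/\ell)^2}\Big]
&&(t'<0<t<\Delta)\ ,\label{K1}\\
K&=\frac1{2\pi}\int_0^\infty\frac{e^{-y}\,dy}{(r+y\,tt'/\ell)^2}
&&(0<t<\Delta<t')\ .\label{K2}
\end{align}
For points on opposite sides of the window, $K=1/2\pi r^2$. The kernel $K$ is real and symmetric. It is $O(1/r)$ near $t=t'=0$ and $t=t'=\Delta$, and hence locally integrable. The cutoffs $\chi_N$ of Section 2.2, placed at $t=0$ and $t=\Delta$, then extend $j^{out}$ to all test functions, with the same $K$ by dominated convergence. We thus have a switching process in the sense of Section 2.1.

As $r\to0$, \reff{K1} equals $t|t'|/(\pi\ell r^3)+O(1)$, because $t|t'|\leq r^2/4$. Its integral over $0<t<r$ at fixed $r$ tends to $1/6\pi\ell$. Similarly, \reff{K2} behaves as $\ell/(2\pi\Delta^2r)$, and its integral over $\Delta-r<t<\Delta$ tends to $\ell/2\pi\Delta^2$. Equation (\ref{Edef}) gives
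\begin{equation}
E=\frac1{3\pi\ell}+\frac{\ell}{\pi\Delta^2}\ .
\label{Epar}
\end{equation}
The energy is emitted in two sharp pulses, one at each end of the window. As a check, the first pulse is also given by the flux $\dddot g_2/12\pi$ found on each side at first order in \cite{OP}.

The minimum of \reff{Epar} is at $\ell=\Delta/\sqrt3$. Together with \reff{Clow} it yields
\begin{equation}
0.3489\ <\ C\ \leq\ \frac{2}{\sqrt3\,\pi}\ <\ 0.3676\ .
\label{Cbounds}
\end{equation}
No apparatus, however elaborate, can thus save more than $6\%$ of the energy emitted with the profile (\ref{prof}). Notice also that a perfect mirror can be created in a finite time with a finite energy and no infra-red cutoff. This differs from the wall of \cite{BL} because $L_2$ freezes the value of $\Phi$ on the mirror instead of forcing it to vanish.

\subsection{Moving and uniformly accelerated mirrors}

We shall use the inequality of Fewster and Eveson \cite{FE}. For a single canonical current on a line and a real test function $\xi$, it reads
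\begin{equation}
\int\xi^2F\,ds\ \geq\ -\frac1{4\pi}\int\xi'^2\,ds\ .
\label{FEq}
\end{equation}
It follows from the positivity used in \reff{Dn}, now applied to the operators $\int ds\,\xi\,e^{i\omega s}j$ and integrated against $\hat\delta_\epsilon(\omega)$. It therefore also holds for point split fluxes. By letting $\xi$ spread, one sees that a flux of compact support has a non-negative integral.

Consider a smooth time-like trajectory $U=U_{cl}(V)$ which is inertial at early times. The mirror is perfect until the event $(U_1,V_1)$ and absent after the event $(U_2,V_2)$. As before, the $in$ field is in its vacuum and the $out$ currents are canonical. We join three arcs into a single current:
\begin{itemize}
\item[I.] $-j_U^{in}$, with $U$ running from $U_2$ through infinity to $U_1$;
\item[II.] $j_V^{out}$, with $V_1\leq V\leq V_2$;
\item[III.] $j_V^{in}$, with $V$ running from $V_2$ through infinity to $V_1$.
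\end{itemize}
The arcs match by the reflection condition at $V_1$ and by transparency at $V_2$. The points at infinity are crossed as in Section 2.2. Moreover, the three arcs consist of disjoint portions of the $out$ currents, so the joined current is canonical.

On arc II we take $s=V$. On arcs I and III we take the homographic functions defined by
\begin{equation}
\frac{ds}{dU}=\frac{(U_2-U_1)^2}{U_{cl}'(V_1)\,(U-U_2)^2}\ ,\qquad
\frac{ds}{dV}=\frac{(V_2-V_1)^2}{(V-V_1)^2}\ .
\end{equation}
Then $s$ covers the whole real line and $ds/dV$ is continuous at the junctions. By the first of eqs.~(\ref{schw}), the flux $\tilde F$ vanishes on arcs I and III. Each junction, once rounded just outside the window, contributes $1/12\pi$ times the jump of $s''/s'$. These jumps are $-U_{cl}''/U_{cl}'-2U_{cl}'/(U_2-U_1)$ at $V_1$, and $-2/(V_2-V_1)$ at $V_2$. The inequality $\int\tilde F\,ds\geq0$ thus becomes
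\begin{equation}
\int_{V_1}^{V_2}\!\ave{T_{VV}}\,dV\ \geq\ \frac1{6\pi}
\left[\frac1{V_2-V_1}+\frac{U_{cl}'(V_1)}{U_2-U_1}+\frac{U_{cl}''(V_1)}{2\,U_{cl}'(V_1)}\right],
\label{window}
\end{equation}
where pulses at the end points are included in the integral.

For $V<V_1$ the flux is that of \cite{FD}, namely $\frac1{24\pi}(U_{cl}''/U_{cl}')^2-\frac1{12\pi}\partial_V(U_{cl}''/U_{cl}')$. Its total derivative cancels the last term of \reff{window}. The energy emitted to the left therefore obeys
\begin{equation}
\ave{H_V}\ \geq\ \frac1{24\pi}\int_{-\infty}^{V_1}\!\Big(\frac{U_{cl}''}{U_{cl}'}\Big)^2dV
+\frac1{6\pi}\left[\frac1{V_2-V_1}+\frac{U_{cl}'(V_1)}{U_2-U_1}\right].
\end{equation}
The disappearance always adds a positive amount to the energy due to the earlier motion.

We turn to the trajectory $aV=e^{a\tau}$, $aU=-e^{-a\tau}$. Let $V_1,\ldots,V_4$ correspond to the proper times $-T-\Delta$, $-T$, $T$ and $T+\Delta$. The mirror is absent before $V_1$, perfect between $V_2$ and $V_3$, and absent after $V_4$. Here we also assume that the apparatus is causal, i.e. that the $out$ currents commute with the $in$ currents which arrive later.

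For the first window we use the time reversed construction. The arcs are $j_V^{in}$ from $V_2$ through infinity to $V_1$, then $j_V^{out}$ on $[V_1,V_2]$, and then $-j_U^{in}$ from $U_2$ through infinity to $U_1$. The only portions which are not $out$ currents are those which enter the second window. They commute with the middle arc by causality, so the joined current is again canonical. Since $U_{cl}$ is homographic, the two junctions contribute equally, and the first window emits at least $1/3\pi(V_2-V_1)$.

The flux vanishes between $V_2$ and $V_3$ and after $V_4$. We apply \reff{FEq} to $j_V^{out}$, with $\xi$ rising linearly from $0$ to $1$ on $[V_2,V_3]$ and decreasing arbitrarily slowly after $V_4$. This shows that the second window emits at least $-1/4\pi(V_3-V_2)$. Hence, for every causal mechanism,
\begin{equation}
\ave{H_V}\ \geq\ \frac{a\,e^{aT}}{3\pi\,(1-e^{-a\Delta})}-\frac{a}{8\pi\sinh aT}\ .
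\label{acc}
\end{equation}

This growth is attained. Let us label the rays of both families by the value of $V$ at which they meet the trajectory. Both $in$ currents then have the two-point function $w$, and the input-output relation of Section 4.1 can be used in each window with $t$ replaced by $V$. Half of the flux of the even channel goes to the left, so that
\begin{equation}
\ave{H_V}=\frac1{\sqrt3\,\pi}\Big[\frac1{V_2-V_1}+\frac1{V_4-V_3}\Big]
=\frac{a\,(e^{aT}+e^{-a(T+\Delta)})}{\sqrt3\,\pi\,(1-e^{-a\Delta})}\ .
\end{equation}
For $aT\gg1$ this exceeds the bound (\ref{acc}) by a factor $\sqrt3$. The Doppler factor $e^{aT}$, which appears at order $g^2$ in \cite{OP,OP2}, is thus unavoidable for a perfect mirror. Unlike the energy emitted by a mirror at rest, it cannot be removed by taking $\Delta$ large.

\appendix
\section{The optimality of the weighted bound}

By \reff{ident}, it suffices to construct in each channel a regular causal process of finite duration for which $\sum D_n$ is arbitrarily small. We proceed in three steps.

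We first need one regular process. If $\mu=0$ we take $j^{(1)}=j^{in}$. In that case $J_0=0$, and $n=0$ is omitted from the sums below. Otherwise, let $j^{aux}$ be an internal current of the apparatus, in its vacuum. Let $\vartheta(x)$ be a test function equal to $\pi/2$ near $x=0$. We set
\begin{equation}
j^{(1)}=A\,j^{in}+\sin\vartheta\;j^{aux}\ ,\qquad
A=\begin{cases}e^{2\pi i\mu}\cos\vartheta&x<0\ ,\\ \cos\vartheta&x\geq0\ .\end{cases}
\end{equation}
Both two-point functions are those of the vacuum multiplied by a smooth function. Near the diagonal this function is $\cos(\vartheta(x)-\vartheta(x'))=1+O((x-x')^2)$. Hence $j^{(1)}$ is canonical, its kernel $D$ is smooth on the circle, and $\sum D_n^{(1)}$ is finite.

We next replace the lowest modes by oscillators in their ground state. This must be done without acting near $x=\infty$. Let $\gamma(s)$ be smooth and non-decreasing, with $\gamma(s+L)=\gamma(s)+L$. We take $\gamma=0$ for $|s|<\varepsilon$ and $\gamma=s$ for $2\varepsilon<s<L-2\varepsilon$, with $\gamma'$ bounded independently of $\varepsilon$. We define
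\begin{equation}
e_n=e^{-ip_n\gamma(s)}\ ,\qquad J_n^\gamma=\int_0^L\!ds\,e_n^*\,\tilde\jmath^{\,(1)}\ .
\end{equation}
Then $[\tilde\jmath^{\,(1)}(s),J_n^{\gamma\dagger}]=\frac12p_n\gamma'e_n$. Taking $\gamma$ as integration variable, one finds that the $J_n^\gamma$ have exactly the commutators (\ref{modes}). Let $b_n$ be internal oscillators with the same commutators, in their ground state, and let
\begin{equation}
\tilde\jmath^{\,(2)}=\tilde\jmath^{\,(1)}+\frac{\gamma'}L\sum_{|n|\leq N}e_n\,(b_n-J_n^\gamma)\ .
\end{equation}
The part of $\tilde\jmath^{\,(2)}$ without the $b_n$ commutes with $J_m^{\gamma\dagger}$ for $|m|\leq N$. Replacing $J^\gamma_n$ by $b_n$ thus preserves the commutator. The added kernels are smooth, and $\gamma'$ vanishes near $x=\infty$. Therefore $j^{(2)}$ is a regular process with a finite window $[-X,X]$.

The change in $\int\tilde F\,ds$ is a finite sum of terms of the two forms
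\begin{equation}
\int\! ds\,\gamma'e_n^*\,\ave{\tilde\jmath^{\,(1)}(s)\,J_n^{\gamma\dagger}}\ ,\qquad
\ave{(b_n-J_n^\gamma)(b_m-J_m^\gamma)^\dagger}\int\! ds\,\gamma'^2e_ne_m^*\ ,
\end{equation}
and of their conjugates. As $\varepsilon\to0$, $e_n\to e^{-ip_ns}$ in $H^1$ and $\gamma'e_n\to e^{-ip_ns}$ in $L^2$. The two-point function $w_\mu+D$ is a bounded operator from $H^1$ to $L^2$. Each term therefore tends to its value for $\gamma(s)=s$. For that choice $D_n=0$ when $|n|\leq N$, and the other $D_n$ are unchanged. It follows that $\sum D_n^{(2)}\to\sum_{|n|>N}D_n^{(1)}$, which is small for large $N$.

It remains to make the device causal. The current $j^{in}$ enters $J_n^\gamma$ through the function $e_n^*A$, which equals $e^{2\pi i\mu}$ on both sides of the window. This constant can be subtracted, because the integral of $j^{in}$ over the circle vanishes in the vacuum representation. The output in $[-X,X]$ then depends only on the input in $[-X,X]$ and on internal variables. We feed the device with the delayed current $P'(x)\,j^{in}(P(x))$, where
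\begin{equation}
P(x)=x-2X\,\xi(x/\Lambda)\ ,
\end{equation}
and $\xi$ is a non-negative test function equal to $1$ near the origin. For large $\Lambda$, $P$ is increasing and equals $x-2X$ on the window. The resulting process is regular and of finite duration, and its output never depends on later input.

Inside $[-X,X]$ the flux is unchanged, by translation invariance of the vacuum. Outside it equals
\begin{equation}
-\frac{\{P,x\}}{12\pi}=\frac{X}{6\pi\Lambda^3}\,\xi'''(x/\Lambda)+O(\Lambda^{-4})\ ,
\end{equation}
on a support of length $O(\Lambda)$. Now $f=f_\infty x^2+O(1+|x|)$ for some constant $f_\infty$, and $\int y^2\xi'''(y)\,dy=0$. The delay thus changes $\int fF\,dx$ by $O(1/\Lambda)$. Choosing $N$ large, then $\varepsilon$ small, and then $\Lambda$ large brings the weighted flux arbitrarily close to the right hand side of \reff{main}.

\end{document}
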